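# Reflectionless Subwavelength Waveguides with Arbitrarily Many Bends in Non-Periodic Systems of High-Contrast Resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper constructs waveguides of high-contrast resonators that carry a whole band of subwavelength frequencies without any reflection. The guide may follow any chord-arc path, with infinitely many sharp bends, through a disordered background. The medium is planar, consists of two homogeneous isotropic materials, and is time-reversal symmetric. We first reduce the continuous problem exactly, at fixed contrast, to a one-dimensional operator with interactions of infinite range. Then, we prove that the gaps between the resonators can be chosen so that this operator is an affine function of $U+U^\top$, with $U$ an orthogonal matrix close to the shift. This gives purely absolutely continuous spectrum, a complete family of guided modes, ballistic transport without backscattering, and a limiting absorption principle. Finally, we show that the design is exponentially local. In particular, a correction concentrated at the corner makes a right-angle bend between two periodic guides reflectionless across the entire band.

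## 1. Introduction

A line defect in a crystal of high-contrast resonators guides waves whose wavelength is much larger than the resonators. For a straight defect, the Floquet–Bloch theory provides the guided modes. To be useful, however, a guide must turn corners and cross irregular surroundings. Each corner and each irregularity reflects part of the wave, and along a long guide these reflections accumulate and may stop transport altogether.

Ammari, Miao and Qiu [4] proved that non-periodic resonator systems are approximated, as the contrast parameter $\delta$ tends to zero, by a capacitance operator. They computed this operator on patches and observed approximate guided modes and a corner mode in a bent guide. Their approach was extended to higher frequencies in [3]. These approximations do not decide whether a non-periodic guide has true propagating modes, because an arbitrarily small error can change the spectral type. Modes in the absolutely continuous spectrum are left open in [4, Section 6], and [4, Remark 3.1] points to the difficulty of obtaining limiting absorption and far-field asymptotics for curved guides.

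In this paper, we prove that guides with true propagating modes exist along every chord-arc path and in every uniformly spaced background, and that they can be made exactly reflectionless. There are two steps. First, we place a chain of nearly touching disks along the path and reduce one of its bands, without error, to a matrix on $\ell^2(\mathbb Z)$. This matrix couples all pairs of sites, while we control only two gap widths per site. Second, we show that these two parameters suffice to cancel all backscattering at all frequencies of the band simultaneously.

The main contributions are the following.

1. *Reflectionless guiding without periodicity* (Theorem 2.1). The band is purely absolutely continuous, and its dispersion relation does not depend on the path or the background. Every wave packet that comes from one end of the guide leaves entirely through the other.
2. *A normal form for chains with long-range interactions* (Proposition 4.1). Every small, real symmetric, exponentially decaying perturbation of the free chain becomes $U+U^\top$ after a tridiagonal correction.
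3. *Locality of the design* (Theorem 3.1 and Corollary 3.1). Each gap is determined, up to an exponentially small error, by a patch around it. This yields a sharp bend with zero reflection on the full band.

Section 2 gives the setting and the main theorem. Section 3 explains the construction and its application to a bend. Section 4 proves the normal form and the main theorem, and Section 5 proves locality. The appendices contain the resolvent estimates and the exact reduction.

## 2. Subwavelength spectral problem and reflectionless waveguides

### 2.1. General setting

A *structure* is a family of disjoint domains $\{D^0_\sigma\}_{\sigma\in\Sigma}$ in $\mathbb R^2$, with $\mathbb Z\subset\Sigma$. The resonators $D_j^0=B(c_j,r_j)$, $j\in\mathbb Z$, are disks and form the *chain*. The others form the *background*.

**Assumption 2.1.** For some $L\ge2$:

- (i) each $D^0_\sigma$ is the image of the unit disk under an $L$-bi-Lipschitz homeomorphism of $\mathbb R^2$, and $1/L\le r_j\le L$;
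- (ii) $D^0_j$ and $D^0_{j+1}$ are tangent, and any other two resonators are at distance at least $1/L$;
- (iii) every point of $\mathbb R^2$ is within distance $L$ of a resonator;
- (iv) the chain is chord-arc, that is, $|c_j-c_l|\ge|j-l|/L$ for all $j,l\in\mathbb Z$.

**Example 2.1** (Right-angle bend). Take the crystal of disks of radius $0.3$ centered on $\mathbb Z^2$. Enlarge to radius $1/2$ the disks centered at $c_j=(j,0)$ for $j\le0$ and at $c_j=(0,-j)$ for $j\ge0$. These are the crystal and the path of [4, Section 6.4], with different disks on the path.

**Example 2.2** (Disordered staircase). Let $(c_j)$ be any lattice path whose steps go right or up, and let $r_j=1/2$. At every other point of $\mathbb Z^2$, put a disk with an arbitrary radius in $[0.1,0.4]$.

We separate the disks of the chain by small gaps $h_j>0$. The background and the even disks stay fixed. For odd $j$, let $\mathbf n_j^\pm$ be the unit vector from $c_j$ towards $c_{j\pm1}$, and replace $D_j^0$ by
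$$D_j=B\big(c_j+s_j(\mathbf n_j^+-\mathbf n_j^-),\,r_j+\varrho_j\big).$$
To first order, the distance from $D_j$ to $D^0_{j\pm1}$ is $\mp(1-\mathbf n_j^+\cdot \mathbf n_j^-)s_j-\varrho_j$. By Assumption 2.1(i)–(ii), $1-\mathbf n_j^+\cdot \mathbf n_j^-$ is bounded below. The inverse function theorem therefore gives $(s_j,\varrho_j)$ as a holomorphic function of the two distances near zero, uniformly in $j$. We call the resulting family $\{D_\sigma\}$, with $\operatorname{dist}(D_j,D_{j+1})=h_j$, the *opening* of the structure with gaps $(h_j)$.

### 2.2. Subwavelength spectral problem

For an opening, put $\mathcal D=\bigcup_\sigma D_\sigma$ and $\Omega=\mathbb R^2\setminus\overline{\mathcal D}$. As in [4], we study
$$
-\Delta u=\lambda u\ \text{ in }\mathcal D\cup\Omega,\qquad u|_-=u|_+,\quad \partial_\nu u|_-=\delta\,\partial_\nu u|_+\ \text{ on }\partial\mathcal D, \tag{2.1}
$$
in the weak sense, for $\lambda=\mathcal O(\delta)$. Let $\rho=\mathbb 1_{\mathcal D}+\delta\mathbb 1_\Omega$ and $\mathcal H=L^2(\mathbb R^2,\rho\,dx)$, with inner product linear in its first argument. Problem (2.1) is the eigenvalue equation of the self-adjoint operator $\mathcal L_\delta$ in $\mathcal H$ defined by the form $\int\rho|\nabla u|^2$ on $H^1(\mathbb R^2)$.

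Two parameters describe the guide: $\delta\Lambda$ is the center of the band, and $\kappa$ measures its relative width. Constants $C,c>0$ depend only on $L$. Constants $C_*,\beta>0$ may also depend on $\kappa,\Lambda,\delta$. All of them may change from line to line.

### 2.3. Existence of reflectionless waveguides

**Theorem 2.1.** *For every $L$ there is $\kappa_0>0$ with the following property. Let*
$$0<\kappa\le\kappa_0,\qquad \Lambda\ge\kappa^{-32},\qquad 0<\delta\le\Lambda^{-5},\tag{2.2}$$
*and put $\lambda(\alpha)=\delta\Lambda(1-2\kappa\cos\alpha)$ and $\omega(\alpha)=\sqrt{\lambda(\alpha)}$. Every structure satisfying Assumption 2.1 has an opening, with gaps at most $C(\kappa\Lambda)^{-2}$, for which the following hold.*

**(i) Isolated band.** *The spectrum of $\mathcal L_\delta$ in $[\delta\Lambda/2,2\delta\Lambda]$ is exactly $I=\delta\Lambda[1-2\kappa,1+2\kappa]$. The spectral subspace $\mathcal H_I$ has a real orthonormal basis $(w_n)_{n\in\mathbb Z}$ with $\|e^{c|x-c_{2n}|}w_n\|_{\mathcal H}\le C$.*

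**(ii) Guided modes.** *For every $\alpha\in\mathbb R/2\pi\mathbb Z$, problem (2.1) with $\lambda=\lambda(\alpha)$ has a solution $u_\alpha=\sum_n\psi_\alpha(n)w_n$, with $u_{-\alpha}=\overline{u_\alpha}$ and*
$$\big||\psi_\alpha(n)|-1\big|+\big|\psi_\alpha(n+1)-e^{i\alpha}\psi_\alpha(n)\big|\le C\kappa\qquad\text{for all }n\in\mathbb Z.\tag{2.3}$$
*The map $\vartheta\mapsto\int\vartheta(\alpha)u_\alpha\,\frac{d\alpha}{2\pi}$ is unitary from $L^2(\frac{d\alpha}{2\pi})$ onto $\mathcal H_I$, and it carries multiplication by $\lambda(\alpha)$ to $\mathcal L_\delta$. In particular, the spectrum in $I$ is purely absolutely continuous of multiplicity two.*

**(iii) No backscattering.** *Let $\vartheta\in C_c^\infty(0,\pi)$, with $0<v_-\le\omega'\le v_+$ on its support. The solution $u(t)=\int\vartheta(\alpha)e^{-i\omega(\alpha)t}u_\alpha\,\frac{d\alpha}{2\pi}$ of $\partial_t^2u+\mathcal L_\delta u=0$ satisfies, for every $N$,*
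$$\sum_{n:\ n/t\,\notin\,[v_-/2,\,2v_+]}|\langle u(t),w_n\rangle|^2=\mathcal O(|t|^{-N})\qquad\text{as }t\to\pm\infty.\tag{2.4}$$
*Packets supported in $(-\pi,0)$ travel likewise in the opposite direction.*

**(iv) Limiting absorption.** *For $\alpha\in(0,\pi)$ and compactly supported $f\in\mathcal H$, the functions $(\mathcal L_\delta-\lambda(\alpha)-i\eta)^{-1}f$ converge in $L^2_{\rm loc}$ as $\eta\to0^+$. Up to an element of $\mathcal H$, the limit is*
$$\frac{i}{\lambda'(\alpha)}\Big(\langle f,u_\alpha\rangle\sum_{n\ge0}\psi_\alpha(n)w_n+\langle f,u_{-\alpha}\rangle\sum_{n<0}\psi_{-\alpha}(n)w_n\Big).\tag{2.5}$$

The packets in (iii) span a dense subspace of $\mathcal H_I$, so the band is dynamically reflectionless in the sense of [10]. By (i) and (ii), no bend traps a mode in $[\delta\Lambda/2,2\delta\Lambda]$. The theorem is exact: it holds for the continuous problem at the given $\delta>0$.

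The closest earlier idea is the coupled-resonator waveguide of Yariv, Xu, Lee and Scherer [19], whose bends transmit perfectly in the nearest-neighbor approximation. Reflectionless nearest-neighbor lattices are also known [18]. An actual resonator system has interactions of every range, and these change at each bend. Theorem 2.1 accounts for all of them.

For continuous problems, high transmission through sharp bends was found numerically in [16]. Exact zero reflection has been obtained in closed waveguides at prescribed isolated frequencies by fixed-point arguments [9, 11], and our proof follows the same general strategy. Ammari and Qiu [5] treat one bend of a valley-Hall interface. They show that two propagating modes persist outside a finite set of frequencies and determine their far fields. Reflectionless bends can also be obtained from coordinate changes, at the price of graded and generally anisotropic materials [17]. Edge transport along irregular interfaces is known in the presence of a topological invariant; see, for example, [8]. We know of no earlier proof of reflectionless transport on a whole band along a general path in a time-reversal symmetric scalar medium of two homogeneous materials.

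**Remark 2.1.** The gaps depend on the path and on the background. We claim no protection against later perturbations, which is impossible in general for reciprocal guides [14]; see also [2] for localization in random resonator chains. The exponents in (2.2) are not optimized, and the theorem does not cover the untuned guide simulated in [4].

## 3. Main idea of the proof of Theorem 2.1 and its applications

### 3.1. Main idea of the proof

A narrow gap between two disks acts as a large capacitance [15], so the chain behaves like a discrete network [7]. We make the capacitances alternate between order $\Lambda$ and order $\kappa\Lambda$. The chain then consists of weakly coupled dimers $(D_{2n},D_{2n+1})$, whose antisymmetric oscillations form the band $I$. The gap inside a dimer sets its frequency, and the gap between two dimers sets their coupling.

To make this precise, let $(e_\sigma)$ be the standard basis of $\ell^2(\Sigma)$ and put
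$$M_j=\pi r_j^2,\quad \xi_j=\frac{e_j}{\sqrt{M_j}}-\frac{e_{j+1}}{\sqrt{M_{j+1}}},\quad \mu_n=\|\xi_{2n}\|^{-2},\quad \nu_n=\frac{M_{2n+1}M_{2n+2}}{\sqrt{\mu_n\mu_{n+1}}}.$$
The *design parameter* is a sequence $p=(v_n,b_n)_{n\in\mathbb Z}$ with supremum norm $\|p\|<1/2$. It determines capacitances and gaps by
$$
\begin{aligned}
\tau_{2n+1}&=\Lambda\kappa\nu_n(1+b_n),\\
\tau_{2n}&=\Lambda\mu_n(1-\kappa v_n)-\mu_n^2\Big(\frac{\tau_{2n-1}}{M_{2n}^2}+\frac{\tau_{2n+1}}{M_{2n+1}^2}\Big),\\
h_j&=\frac{2\pi^2r_jr_{j+1}}{(r_j+r_{j+1})\,\tau_j^2}.
\end{aligned}\tag{3.1}
$$
Define an isometry $\Phi:\ell^2(\mathbb Z)\to\ell^2(\Sigma)$ by $\Phi e_n=(-1)^n\sqrt{\mu_n}\,\xi_{2n}$, and put $\Pi=\Phi\Phi^\top$. Let $S$ be the shift, $Se_n=e_{n+1}$. Let $J(p)$ be the symmetric tridiagonal matrix with $J(n,n)=v_n$ and $J(n,n+1)=b_n$. Direct computation gives
$$\frac1\Lambda\sum_j\tau_j\xi_j\xi_j^\top=\Pi+\kappa K(p),\qquad \Phi^\top K(p)\Phi=-\big(S+S^\top+J(p)\big).\tag{3.2}$$
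Here $K(p)$ is bounded, has finite range, is affine in $p$, and does not depend on $\kappa$ or $\Lambda$.

For the opening with gaps (3.1), define $Q^*:\ell^2(\Sigma)\to\mathcal H$ by $Q^*e_\sigma=|D_\sigma|^{-1/2}\mathbb 1_{D_\sigma}$, and put $V=Q^*\Phi$. Both maps are isometries. The number $d_n(u)=\langle u,Ve_n\rangle$ is the amplitude of the antisymmetric oscillation of the $n$-th dimer.

For $0<a\le1$, let $\mathcal A_a$ be the Banach algebra of matrices on $\mathbb Z$ with finite norm $\|\cdot\|_a$ below. We also use a norm $|\cdot|_n$ concentrated near the site $n$:
$$\|B\|_a=\sum_{d\in\mathbb Z} e^{a|d|}\sup_m|B(m+d,m)|,\qquad |B|_n=\sum_{d\in\mathbb Z} e^{a|d|/2}\sup_m e^{-a|m+d/2-n|}|B(m+d,m)|.$$
Both norms are invariant under transposition. The triangle inequality in the exponents gives
$$\sum_m|B(n,m)|\le|B|_n\le\|B\|_a,\qquad |B_1B_2|_n\le\min\big\{|B_1|_n\|B_2\|_a,\ \|B_1\|_a|B_2|_n\big\}.\tag{3.3}$$

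We say that two structures *agree* in a ball if the resonators meeting the ball are the same, with the same labels on the chain. Primes refer to the second structure.

**Proposition 3.1** (Exact reduction). *There is $a=a(L)$ such that the following hold under (2.2), for $\kappa_0$ small and real $p$ with $\|p\|\le1/4$.*

- *(i) There is a real isometry $\mathcal W$ from $\ell^2(\mathbb Z)$ onto the spectral subspace of $\mathcal L_\delta$ for $(\delta\Lambda/3,3\delta\Lambda)$. The functions $w_n=\mathcal We_n$ satisfy $\|e^{c|x-c_{2n}|}w_n\|\le C$. Moreover, $V^*\mathcal W=\Gamma(p)^{1/2}$ with $\|\Gamma(p)-1\|_a\le C\kappa$.*
- *(ii) We have $\mathcal W^*\mathcal L_\delta\mathcal W=\delta\Lambda H(p)$, where*
$$H(p)=1-\kappa\big(S+S^\top+J(p)+E(p)\big),\qquad \|E(p)\|_a+\|DE(p)\|_{\ell^\infty\to\mathcal A_a}\le C\kappa.\tag{3.4}$$
- *(iii) The maps $E$ and $\Gamma$ extend holomorphically to the complex ball of radius $\kappa^4$ around $p$. On this ball, $E$ is symmetric and $\|E\|_a+\|\Gamma-1\|_a\le C\kappa$.*
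- *(iv) If two structures agree in $B(c_{2n},R)$ and $p_m=p'_m$ for $|m-n|\le LR$, then*
$$|E(p)-E'(p')|_n+|\Gamma(p)-\Gamma'(p')|_n\le C_*e^{-\beta R}.$$

The proof is in Appendix B. The matrix $E(p)$ contains the effects of the bends, the background and the finite contrast. It has infinitely many diagonals, so $J(p)$ cannot cancel it. Instead we solve
$$S+S^\top+J(p)+E(p)=U+U^\top\tag{3.5}$$
for $p$ and an unknown real orthogonal matrix $U$ near $S$. Such a matrix moves every state in one direction. It also commutes with $U+U^\top$, so it separates forward from backward waves exactly.

The general link between one-way unitaries and the shift is known from index theory [6]. The new point is that (3.5) is solvable: the matrices $U+U^\top$ form a manifold whose tangent space at $S+S^\top$ is a complement of the symmetric tridiagonal matrices.

### 3.2. Implications for local design and sharp bends

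The proof of Theorem 2.1 produces a specific parameter $p$, which we call the *design*. It is the limit of a geometrically convergent iteration. The next result is the counterpart, for the design problem, of the patch approximation of [4].

**Theorem 3.1.** *Fix $L,\kappa,\Lambda,\delta$ as in Theorem 2.1. If two structures agree in $B(c_{2n},R)$, then their designs satisfy*
$$|p_n-p_n'|+|U-U'|_n+|\Gamma(p)-\Gamma'(p')|_n\le C_*e^{-\beta R}.$$

Let the superscript $\infty$ refer to the straight guide $c_j=(j,0)$, $r_j=1/2$, in the crystal of Example 2.1.

**Corollary 3.1** (A reflectionless right-angle bend). *The design $p^\infty$ is constant, so the straight guide is periodic. The design for Example 2.1 satisfies $|p_n-p^\infty_n|\le C_*e^{-\beta|n|}$.*

*For every $\alpha\in(0,\pi)$, there are $\theta\in\mathbb R\setminus\pi\mathbb Z$ and $d\ne0$ with $d_n(u^\infty_\alpha)=d\,e^{i\theta n}$. There are also complex numbers $z_\pm$ of modulus one such that*
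$$d_n(u_\alpha)=z_\pm\, d\,e^{i\theta n}+\mathcal O(e^{-\beta|n|})\qquad\text{as }n\to\pm\infty.$$

The counter-propagating Bloch wave has amplitude $\bar d\,e^{-i\theta n}$, and it appears on neither arm. Thus the reflection coefficient of the bend is zero, and the transmission coefficient has modulus one, at every frequency in the interior of the band.

## 4. Normal form of the effective operator

### 4.1. The linearized equation

**Lemma 4.1.** *For every symmetric $E\in\mathcal A_a$, there are a unique antisymmetric $A\in\mathcal A_a$ and a unique bounded sequence $q$ such that*
$$SA-AS^\top-J(q)=E.$$
*They satisfy $\|A\|_a+\|q\|\le C_a\|E\|_a$, and $|A|_n+|J(q)|_n\le C_a|E|_n$ for all $n$.*

*Proof.* Both sides are symmetric, so it suffices to consider the entries $(l,m)$ with $m\ge l$:
$$A(l-1,m)-A(l,m-1)-J(q)(l,m)=E(l,m).$$
For $m\ge l+2$ the term $J(q)$ vanishes, and this is a recursion along antidiagonals. Its only solution that decays away from the diagonal is
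$$A(l,m)=-\sum_{i\ge0}E(l-i,m+1+i),\qquad m>l.\tag{4.1}$$
The equations with $m=l$ and $m=l+1$ then determine
$$q_l=\big(2A(l-1,l)-E(l,l),\ A(l-1,l+1)-E(l,l+1)\big).$$

In (4.1), the $d$-th diagonal of $A$ involves only the diagonals $d+1+2i$ of $E$. Hence $\|A\|_a\le\|E\|_a\sum_{i\ge0}e^{-a(1+2i)}$. All entries on the right of (4.1) have the same midpoint $(l+m+1)/2$, so the same argument applies to $|\cdot|_n$. The bounds on $q$ follow from its formula. ∎

### 4.2. The nonlinear equation

**Proposition 4.1.** *There are $\varepsilon_a,C_a>0$ with the following property. For each symmetric $E$ with $\|E\|_a<\varepsilon_a$, there is a unique pair $(A,q)$, with $A$ antisymmetric and $\|A\|_a+\|q\|\le C_a\|E\|_a$, such that*
$$S+S^\top+J(q)+E=U+U^\top,\qquad U=Se^A.$$
*The pair depends holomorphically on $E$. It is real if $E$ is real, and $U$ is then orthogonal. For two such matrices $E,E'$ and every $n$,*
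$$|A-A'|_n+|J(q)-J(q')|_n\le C_a|E-E'|_n.\tag{4.2}$$

*Proof.* Put $\mathcal N(A)=S(e^A-1-A)+(e^{-A}-1+A)S^\top$, which is symmetric. The equation reads
$$SA-AS^\top-J(q)=E-\mathcal N(A).$$
For $\|A\|_a,\|A'\|_a\le r\le1$, the exponential series and (3.3) give
$$\|\mathcal N(A)-\mathcal N(A')\|_a\le Cr\|A-A'\|_a,\qquad |\mathcal N(A)-\mathcal N(A')|_n\le Cr|A-A'|_n.$$
By Lemma 4.1, the equation is therefore a fixed-point problem for a contraction on a small ball. The iterates starting from zero are holomorphic in $E$, are real for real $E$, and converge uniformly. To obtain (4.2), subtract the two equations, apply Lemma 4.1 in the norm $|\cdot|_n$, and absorb the term $Cr|A-A'|_n$. ∎

### 4.3. Proof of Theorem 2.1

*Step 1. The design.* Put $F(p)=q(E(p))$, with $q$ from Proposition 4.1. By (3.4) and Cauchy's estimate for $q$,
$$\|F(p)\|+\|DF(p)\|\le C\kappa\le1/8\qquad\text{for real }p\text{ with }\|p\|\le1/4.\tag{4.3}$$
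Thus $F$ has a unique fixed point $p$ in this ball, and (3.5) holds for it. We obtain
$$H(p)=1-\kappa(U+U^\top),\qquad U\text{ real orthogonal},\qquad \varepsilon:=e^a\|U-S\|_a\le C\kappa.$$
We decrease $\kappa_0$ so that $\varepsilon\le a/10$, and further when needed below.

*Step 2. One-way propagation.* Let $X$ be multiplication by $n$ on $\ell^2(\mathbb Z)$. We have $e^{\pm aX}Se^{\mp aX}=e^{\pm a}S$ and $\|e^{\pm aX}Be^{\mp aX}\|\le\|B\|_a$. Expanding $U^j=(S+(U-S))^j$ gives, for $j\ge0$,
$$\|e^{\pm aX}(U^j-S^j)e^{\mp aX}\|\le e^{\pm aj}(e^{\varepsilon j}-1).$$
Take matrix entries and choose the better sign. Using transposition for $j<0$, we find
$$|U^j(n,m)-S^j(n,m)|\le(e^{\varepsilon|j|}-1)\,e^{-a|n-m-j|},\qquad j,n,m\in\mathbb Z.\tag{4.4}$$

Consequently, the series
$$G_\alpha(n,m)=\sum_{j\in\mathbb Z}e^{ij\alpha}U^j(n,m)$$
converges absolutely and is analytic in $\alpha$. Its terms have absolute sum at most $Ce^{\varepsilon|n-m|}$. Moreover,
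$$G_\alpha(n,m)=e^{i\alpha(n-m)}+\mathcal O(\varepsilon)\qquad\text{for }|n-m|\le1.\tag{4.5}$$
Comparing Fourier coefficients shows that $G_\alpha\,d\alpha/2\pi$ is the spectral measure of $U$ at $e^{-i\alpha}$. So $G_\alpha$ is positive semidefinite for every $\alpha$, and by (4.5) all its entries are bounded by $2$. Shifting the index $j$ gives $UG_\alpha=e^{-i\alpha}G_\alpha$.

*Step 3. There is exactly one mode for each $\alpha$.* Let $\psi$ be bounded, with $U\psi=e^{-i\alpha}\psi$. Consider the current through the site $n$,
$$\mathcal I_n=U^\top\mathbb 1_{>n}U-\mathbb 1_{>n}=U^\top[\mathbb 1_{>n},U].$$
For $U=S$ this is $e_ne_n^\top$. The entries of $[\mathbb 1_{>n},B]$ have absolute sum at most $C\|B\|_a$. Hence the entries of $\mathcal I_n-e_ne_n^\top$ have absolute sum at most $C\varepsilon$.

Since $\mathcal I_{n-1}-\mathcal I_n=U^\top e_ne_n^\top U-e_ne_n^\top$ and $|(U\psi)(n)|=|\psi(n)|$, the number $\langle\mathcal I_n\psi,\psi\rangle$ does not depend on $n$. Therefore
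$$\big||\psi(n)|^2-|\psi(0)|^2\big|\le C\varepsilon\|\psi\|_\infty^2\qquad\text{for all }n.$$
If $\psi(0)=0$, this forces $\psi=0$. The space of bounded solutions thus has dimension at most one.

Put $\psi_\alpha=G_\alpha(\cdot,0)/\sqrt{G_\alpha(0,0)}$. Every column of the Hermitian matrix $G_\alpha$ is a multiple of $\psi_\alpha$, so
$$G_\alpha(n,m)=\psi_\alpha(n)\overline{\psi_\alpha(m)}.\tag{4.6}$$
Now (4.5) gives (2.3), and $\psi_{-\alpha}=\overline{\psi_\alpha}$ because $U$ is real.

*Step 4. Proof of (i) and (ii).* Define $(\mathfrak Ff)(\alpha)=\sum_nf(n)\overline{\psi_\alpha(n)}$. By (4.6), $\mathfrak F$ extends to an isometry from $\ell^2(\mathbb Z)$ into $L^2(d\alpha/2\pi)$, and $\mathfrak FU=e^{-i\alpha}\mathfrak F$. Its range contains all the functions $e^{ij\alpha}\psi_\alpha(0)$. As $\psi_\alpha(0)$ is bounded above and below, $\mathfrak F$ is unitary. It transforms $\delta\Lambda H(p)$ into multiplication by $\lambda(\alpha)$. Together with Proposition 3.1, this proves (i) and the expansion in (ii).

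We have $\mathcal L_\delta w_n=\delta\Lambda\sum_mH(p)(m,n)w_m$. By exponential localization, the partial sums of $\sum_n\psi_\alpha(n)w_n$ and their images under $\mathcal L_\delta$ converge in $L^2_{\rm loc}$, to $u_\alpha$ and $\lambda(\alpha)u_\alpha$ respectively. Caccioppoli's inequality gives convergence in $H^1_{\rm loc}$, so $u_\alpha$ solves (2.1).

*Step 5. Proof of (iii).* Since $\mathfrak F(U^je_0)=e^{-ij\alpha}\psi_\alpha(0)$, we have
$$\mathcal W^*u(t)=\sum_j k_j(t)\,U^je_0,\qquad k_j(t)=\int\frac{\vartheta(\alpha)}{\psi_\alpha(0)}\,e^{i(j\alpha-\omega(\alpha)t)}\,\frac{d\alpha}{2\pi}.$$
If $j/t\notin[0.9v_-,1.1v_+]$, the phase is non-stationary, and integration by parts gives $k_j(t)=\mathcal O((|j|+|t|)^{-N})$ for every $N$.

There are $\mathcal O(|t|)$ other indices $j$. For them, $k_j(t)$ is bounded and $|j|\ge0.9v_-|t|$. By (4.4), the $\ell^2$ norm of $U^je_0$ on $\{n:|n-j|>|j|/5\}$ is at most $Ce^{-a|j|/10}$. On the complementary set, $n/t\in[v_-/2,2v_+]$. This proves (2.4). Packets supported in $(-\pi,0)$ are treated in the same way.

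*Step 6. Proof of (iv).* On $\mathcal H_I^\perp$, the resolvent is analytic near $I$. On $\mathcal H_I$, write $\lambda(\alpha)+i\eta=\lambda(\alpha_\eta)$, where $\operatorname{Im}\alpha_\eta>0$ and $\alpha_\eta\to\alpha$. The Poisson kernel identity gives
$$\big(\delta\Lambda H(p)-\lambda(\alpha_\eta)\big)^{-1}=\frac{i}{\lambda'(\alpha_\eta)}\sum_{j\in\mathbb Z}e^{i\alpha_\eta|j|}U^j.$$
The entries of the sum converge as $\eta\to0^+$ and are dominated by $Ce^{\varepsilon|n-m|}$. The numbers $f_m=\langle f,w_m\rangle$, and the norms of the $w_m$ on a fixed compact set, are $\mathcal O(e^{-c|m|})$. For $\varepsilon<c$, dominated convergence gives the limit in $L^2_{\rm loc}$.

The limiting matrix $\sum_je^{i\alpha|j|}U^j$ is symmetric. For $n\ge m$, its entry differs from $G_\alpha(n,m)$ only through the terms $j<0$, which contribute $\mathcal O(e^{-a(n-m)})$ by (4.4). By (4.6), the entry is therefore
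$$\psi_{\pm\alpha}(n)\overline{\psi_{\pm\alpha}(m)}+\mathcal O(e^{-a|n-m|})\qquad\text{for }\pm(n-m)\ge0.$$
Summing against $(f_m)$ gives (2.5), with a remainder whose coefficients decay exponentially. ∎

## 5. Locality of the design

We use the following elementary estimate here and in Appendix B.

**Lemma 5.1.** *Let $g$ be a holomorphic function on $\{|s|<r\}$ with values in a Banach space. Suppose that $\|g\|\le M$, and that $\|g(s)\|\le\eta\le M$ for real $s$. Then $\|g'(0)\|\le5\sqrt{\eta M}/r$.*

*Proof.* For $0<s\le r/2$, Cauchy's estimates give $\|g'(0)\|\le2\eta/s+2Ms/r^2$. Take $s=(r/2)\sqrt{\eta/M}$. ∎

### 5.1. Proof of Theorem 3.1

*Step 1. The derivative of $F$ is local.* Under the hypotheses of Proposition 3.1(iv), estimate (4.2) gives
$$|F(p)_n-F'(p')_n|\le C_*e^{-\beta R}.\tag{5.1}$$
Let $p$ be real with $\|p\|\le1/8$. Let $\xi$ be real with $\|\xi\|\le1$, and suppose that $\xi_l=0$ for $|l-m|\le N$. Apply (5.1) at the site $m$, to a single structure and the parameters $p$ and $p+s\xi$. By Proposition 3.1(iii), Lemma 5.1 applies to $s\mapsto F(p+s\xi)_m-F(p)_m$. It yields
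$$|(DF(p)\xi)_m|\le C_*e^{-\beta N}.\tag{5.2}$$

*Step 2. A weighted contraction.* Put $\|\xi\|_{n}=\sup_le^{-\beta_1|l-n|}|\xi_l|$, with $0<\beta_1\le\beta/2$. For a given $m$, split a bounded sequence $\xi$ into its part on $|l-m|\le N_0$ and its parts on $|l-m|=N$ for $N>N_0$. By (5.2), this splitting may be summed term by term. Using (4.3) and (5.2), we get
$$\|DF(p)\xi\|_n\le\Big(\tfrac18e^{\beta_1N_0}+C_*\sum_{N>N_0}e^{-\beta N/2}\Big)\|\xi\|_n\le\tfrac12\|\xi\|_n,$$
provided we choose first $N_0$ large and then $\beta_1$ small.

Now let $p,p'$ be the two designs, and write
$$p-p'=\big(F(p)-F(p')\big)+\big(F(p')-F'(p')\big).$$
The structures agree in $B(c_{2m},R-4L|m-n|)$. By (5.1), the last bracket is therefore at most $C_*\min\{1,e^{-\beta(R-4L|m-n|)}\}$ at the site $m$. Hence $\|p-p'\|_n\le C_*e^{-\beta R}$, with a smaller $\beta$. It follows that $|p_m-p'_m|\le C_*e^{-\beta R}$ for $|m-n|\le\beta R$, after decreasing $\beta$ again.

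*Step 3. The matrices.* Let $p''$ equal $p'$ for $|m-n|\le\beta R$ and equal $p$ elsewhere. Then $\|p-p''\|\le C_*e^{-\beta R}$, and $E$ and $\Gamma$ are Lipschitz in $p$ by Proposition 3.1(iii). Comparing $p''$ with $p'$ by Proposition 3.1(iv), we obtain
$$|E(p)-E'(p')|_n+|\Gamma(p)-\Gamma'(p')|_n\le C_*e^{-\beta R}.$$
The bound on $U-U'$ follows from (4.2), (3.3) and the exponential series. ∎

### 5.2. Proof of Corollary 3.1

The construction is invariant under rigid motions, and the fixed points that define it are unique. Translation by $(2,0)$ preserves the straight structure and shifts the dimer index by one. Hence $p^\infty$ is constant, and $U^\infty$ and $\Gamma^\infty$ commute with $S$.

By Step 3 of Section 4.3, $S\psi^\infty_\alpha$ is a multiple of $\psi_\alpha^\infty$. Since this sequence is bounded, $\psi^\infty_\alpha(n)=\psi^\infty_\alpha(0)e^{i\theta n}$ with $\theta$ real. For $0<\alpha<\pi$, the sequences $\psi^\infty_{\pm\alpha}$ are independent, because they correspond to different eigenvalues of $U^\infty$. So $\theta\notin\pi\mathbb Z$. Furthermore, $(d_n(u_\alpha^\infty))_n=(\Gamma^\infty)^{1/2}\psi^\infty_\alpha$ is a nonzero multiple of $\psi^\infty_\alpha$, because $\Gamma^\infty$ commutes with $S$ and is close to the identity.

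In $B(c_{2n},2|n|-1)$, the bent structure agrees with the straight one if $n<0$, and with its rotation by a right angle if $n>0$. Theorem 3.1 gives
$$|p_n-p_n^\infty|+|U-U^\infty|_n+|\Gamma-\Gamma^\infty|_n\le C_*e^{-\beta|n|}.$$
By (3.3), $|U^j-(U^\infty)^j|_n\le C^{|j|}|U-U^\infty|_n$. Use this for $|j|$ up to a small multiple of $|n|$, and use (4.4) for larger $|j|$. We obtain
$$G_\alpha(m,n)-G^\infty_\alpha(m,n)=\mathcal O(e^{-\beta|n|})\qquad\text{for }m\in\{n,n+1\}.$$
By (4.6), $|\psi_\alpha(n)|\to\psi_\alpha^\infty(0)$ and $\psi_\alpha(n+1)/\psi_\alpha(n)=e^{i\theta}+\mathcal O(e^{-\beta|n|})$. The product of the errors converges, so
$$\psi_\alpha(n)=z_\pm\psi^\infty_\alpha(n)+\mathcal O(e^{-\beta|n|})\quad\text{as }n\to\pm\infty,\qquad|z_\pm|=1.$$
Finally, $(d_n(u_\alpha))_n=\Gamma^{1/2}\psi_\alpha$. The binomial series and (3.3) give $|\Gamma^{1/2}-(\Gamma^\infty)^{1/2}|_n\le C_*e^{-\beta|n|}$, which completes the proof. ∎

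## Appendix A. Resolvent estimates for the opened chain

Assume (2.2), and let $p$ be real with $\|p\|<1/2$. By (3.1),
$$c\kappa\Lambda\le\tau_j\le C\Lambda,\qquad h:=c\Lambda^{-2}\le h_j\le C(\kappa\Lambda)^{-2}\le C\Lambda^{-1}.$$
Put
$$T(p)=\Big(1+\frac{\mathcal L_\delta}{\delta\Lambda}\Big)^{-1},\qquad T_{\rm net}(p)=Q^*\big(1+\Pi+\kappa K(p)\big)^{-1}Q.$$
Following Combes and Thomas [12], let $\mathcal B_\gamma$ be the Banach algebra of operators on $\mathcal H$ with finite norm
$$\|B\|_{(\gamma)}=\sup\big\{\|e^\varphi Be^{-\varphi}\|:\ \varphi\text{ real, bounded and }\gamma\text{-Lipschitz}\big\}.$$

**Lemma A.1.** *There is $\gamma=\gamma(L)\in(0,1/2]$ such that the following hold.*

- *(i) $\|T(p)-T_{\rm net}(p)\|\le C\Lambda^{-1/2}$.*
- *(ii) Let $p_0$ be real with $\|p_0\|\le1/4$. On the complex ball $\|p-p_0\|<c\kappa^2$ there is a holomorphic family $\widetilde T(p)$ of operators on $\mathcal H_{p_0}$, with $\widetilde T(p_0)=T(p_0)$ and $\|\widetilde T(p)\|_{(2\gamma)}\le C$. For real $p$, we have $\widetilde T(p)=\mathcal U_pT(p)\mathcal U_p^{-1}$, where $\mathcal U_p:\mathcal H_p\to\mathcal H_{p_0}$ is unitary and $\mathcal U_pQ_p^*=Q_{p_0}^*$.*
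- *(iii) If two openings coincide in $B(x_0,R)$, then $\|(T-T')\mathbb 1_{B(x_0,R/2)}\|\le C_*e^{-\beta R}$ on $L^2(\mathbb R^2)$.*

*Proof.*

*Step 1. Test functions in the gaps.* Let $x_j$ be the point of tangency of $D_j^0$ and $D^0_{j+1}$, and let $s=1/(10L)$. The balls $B(x_j,3s)$ are disjoint, and each meets only $D_j$ and $D_{j+1}$.

Let $\phi_j$ be the bounded function that equals $1$ on $D_j$, equals $0$ on $D_{j+1}$, and is harmonic outside these two disks. Write $r,r'$ for their radii. In bipolar coordinates, outside the disks,
$$\phi_j=\text{const}+\frac{\tilde\tau_j}{2\pi}\log\frac{|x-y_j'|}{|x-y_j|},\qquad \tilde\tau_j=\int|\nabla\phi_j|^2=\frac{2\pi}{\operatorname{arccosh}\big(1+\frac{h_j(2r+2r'+h_j)}{2rr'}\big)}.$$
The poles $y_j,y_j'$ lie in $B(x_j,s/4)$ and are at distance $\mathcal O(\sqrt{h_j})$ from each other. Thus $|\nabla\phi_j|\le C|x-x_j|^{-2}$ outside $B(x_j,s/2)$. By (3.1), $\tilde\tau_j=\tau_j(1+\mathcal O(\Lambda^{-1}))$. Hence
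$$\int_{B(x_j,s)}|\nabla\phi_j|^2=\tau_j+\mathcal O(1).$$

Choose cutoffs $\eta_j$ equal to $1$ on $B(x_j,s)$ and supported in $B(x_j,2s)$. Put $\theta_\sigma=\max\{0,1-\operatorname{dist}(\cdot,D_\sigma)/s'\}$. Here $s'=s'(L)\le s$ is so small that, outside $\bigcup_jB(x_j,s)$, the function $\theta_\sigma$ vanishes on every other resonator. Define $\chi_\sigma=\theta_\sigma$ for the background, and
$$\chi_j=\eta_j\phi_j+\eta_{j-1}(1-\phi_{j-1})+(1-\eta_j-\eta_{j-1})\theta_j$$
for the chain. Then $\chi_\sigma$ equals $1$ on $D_\sigma$ and vanishes on the other resonators. The supports have bounded diameter and bounded overlap. In $B(x_j,s)$, the only nonzero functions are $\chi_j=\phi_j$ and $\chi_{j+1}=1-\phi_j$. Outside $\bigcup_jB(x_j,s/2)$, we have $|\nabla\chi_\sigma|\le C$.

For $f\in\ell^2(\Sigma)$, put $\chi f=\sum_\sigma f_\sigma|D_\sigma|^{-1/2}\chi_\sigma$. Since $|D_j|=M_j(1+\mathcal O(\Lambda^{-1}))$, identity (3.2) gives
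$$\Lambda^{-1}\|\nabla\chi f\|^2_{L^2}=\langle(\Pi+\kappa K(p))f,f\rangle+\mathcal O(\Lambda^{-1})\|f\|^2.\tag{A.1}$$

Let $\mathcal Y=\{y\in H^1(\mathbb R^2):y=0\text{ on }\mathcal D\}$. Every ball of radius $4L$ contains a disk of radius $1/(2L)$ that lies in $\mathcal D$. Hence $\|y\|_{L^2}\le C\|\nabla y\|_{L^2}$ on $\mathcal Y$. We also have
$$\Big|\int\nabla\chi f\cdot\nabla\bar y\Big|\le C\|f\|\,\|\nabla y\|_{L^2},\qquad y\in\mathcal Y.\tag{A.2}$$
To see this, split $y$ by cutoffs that equal $1$ on $B(x_j,s/2)$ and are supported in $B(x_j,s)$. The inner pieces contribute zero, because $\chi f$ is harmonic in $\Omega\cap B(x_j,s)$. On the support of the remaining piece, the gradients $\nabla\chi_\sigma$ are uniformly bounded.

*Step 2. Decomposition of $H^1$ and proof of (i).* Put $\zeta_\sigma=\max\{0,1-2\operatorname{dist}(\cdot,D_\sigma)/h\}$. Let $g_\sigma\in H^1(D_\sigma)$ have mean zero. Extend it by reflection in the bi-Lipschitz chart and multiply by $\zeta_\sigma$. By the Poincaré–Wirtinger inequality, the result $\mathfrak E_\sigma g_\sigma$ satisfies
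$$\|\mathfrak E_\sigma g_\sigma\|_{H^1(\mathbb R^2)}\le Ch^{-1}\|\nabla g_\sigma\|_{L^2(D_\sigma)}.$$
Every $u\in H^1(\mathbb R^2)$ can be written uniquely as
$$u=\chi f+\mathfrak Eg+y,\qquad \mathfrak Eg=\sum_\sigma\mathfrak E_\sigma g_\sigma,$$
with $f=Qu$, each $g_\sigma$ of mean zero, and $y\in\mathcal Y$. Let $\mathcal X$ be the Hilbert space of such triples $\mathbf x=(f,g,y)$, with
$$\|\mathbf x\|^2=\|f\|^2+(\delta\Lambda)^{-1}\|\nabla g\|^2_{L^2(\mathcal D)}+\Lambda^{-1}\|\nabla y\|^2_{L^2}.$$
Define $\mathfrak D_0\mathbf x=u\in\mathcal H$ and $\mathfrak D\mathbf x=((\delta\Lambda)^{-1/2}\nabla u,u)\in\mathcal H^3$. Then $\|\mathfrak D\mathbf x\|^2$ is the form of $1+\mathcal L_\delta/(\delta\Lambda)$, so
$$T(p)=\mathfrak D_0(\mathfrak D^*\mathfrak D)^{-1}\mathfrak D_0^*.$$

The condition $\delta\le\Lambda^{-5}$ gives
$$\Lambda^{-1/2}\|\mathfrak Eg\|_{H^1}\le C\Lambda^2\delta^{1/2}\|\mathbf x\|\le C\Lambda^{-1/2}\|\mathbf x\|,\qquad \|\mathfrak D_0\mathbf x-Q^*f\|_{\mathcal H}\le C(\delta\Lambda)^{1/2}\|\mathbf x\|.$$
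In addition,
$$\|\mathfrak D\mathbf x\|^2=(\delta\Lambda)^{-1}\|\nabla g\|_{L^2(\mathcal D)}^2+\Lambda^{-1}\|\nabla(\chi f+\mathfrak Eg+y)\|^2_{L^2(\Omega)}+\|u\|_{\mathcal H}^2.$$
Combining these with (A.1) and (A.2), we obtain, in operator norm,
$$\mathfrak D^*\mathfrak D=\operatorname{diag}\big(1+\Pi+\kappa K(p),\,1,\,1\big)+\mathcal O(\Lambda^{-1/2}),\qquad \mathfrak D_0=(Q^*,0,0)+\mathcal O(\Lambda^{-1/2}).$$
The diagonal operator lies between $1$ and $C$. This proves (i), and it shows that $1/2\le\mathfrak D^*\mathfrak D\le C$.

*Step 3. Exponential weights.* Fix points $o_\sigma\in D_\sigma$. For a bounded $2\gamma$-Lipschitz function $\varphi$, define
$$Z_\varphi\mathbf x=\big((e^{\varphi(o_\sigma)}f_\sigma),(e^{\varphi(o_\sigma)}g_\sigma),e^\varphi y\big),\qquad\mathfrak D_\varphi=e^\varphi\mathfrak DZ_\varphi^{-1}.$$
Define $\mathfrak D_{0,\varphi}$ from $\mathfrak D_0$ in the same way. We claim that $\|\mathfrak D_\varphi-\mathfrak D\|\le C\gamma$.

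On the components $f_\sigma$ and $g_\sigma$, the difference multiplies their images under $\mathfrak D$ by $e^{\varphi-\varphi(o_\sigma)}-1=\mathcal O(\gamma)$, and these images have bounded overlap. On $y$, the difference is $(-(\delta\Lambda)^{-1/2}y\nabla\varphi,0)$. Its norm is at most $2\gamma\Lambda^{-1/2}\|y\|_{L^2}\le C\gamma\|\mathbf x\|$. This proves the claim.

Let $\mathbb A$ be a multiplication operator on $\mathcal H^3$ with $\|\mathbb A-1\|\le c$. If $c$ and $\gamma$ are small in terms of $L$, then $\mathfrak D_{-\varphi}^*\mathbb A\mathfrak D_\varphi$ has a uniformly bounded inverse. Hence
$$e^\varphi\,\mathfrak D(\mathfrak D^*\mathbb A\mathfrak D)^{-1}\mathfrak D_0^*\,e^{-\varphi}=\mathfrak D_\varphi\big(\mathfrak D_{-\varphi}^*\mathbb A\mathfrak D_\varphi\big)^{-1}\mathfrak D_{0,-\varphi}^*\quad\text{has norm at most }C.\tag{A.3}$$

*Step 4. Proof of (ii).* Use the objects of Steps 1–3 for the parameter $p_0$. For odd $j$, let $\ell_{j,p}$ be the affine map, composed of a translation and a dilation, that takes $D_j(p_0)$ to $D_j(p)$. By Section 2.1 and (3.1), it is holomorphic in $p$, and it differs from the identity near $D_j$ by $\mathcal O((\kappa\Lambda)^{-2}\|p-p_0\|)$ in $C^1$. Put
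$$\Psi_p=\operatorname{id}+\sum_{j\text{ odd}}\zeta_j\,(\ell_{j,p}-\operatorname{id}).$$
Since $|\nabla\zeta_j|\le C\Lambda^2$, we have $\|D\Psi_p-1\|_\infty\le C\kappa^{-2}\|p-p_0\|$. For $\|p-p_0\|<c\kappa^2$, set
$$\mathcal J=\det D\Psi_p,\qquad\mathbb A=\operatorname{diag}\big(\mathcal J\,(D\Psi_p)^{-1}(D\Psi_p)^{-\top},\ \mathcal J\big),$$
$$\widetilde T(p)=\mathcal J^{1/2}\,\mathfrak D_0(\mathfrak D^*\mathbb A\mathfrak D)^{-1}\mathfrak D_0^*\,\mathcal J^{1/2}.$$
This family is holomorphic, and it is bounded in $\mathcal B_{2\gamma}$ by (A.3).

For real $p$, the map $\Psi_p$ is a bi-Lipschitz homeomorphism that takes one opening to the other. A change of variables gives $\widetilde T(p)=\mathcal U_pT(p)\mathcal U_p^{-1}$, with $\mathcal U_pu=\mathcal J^{1/2}\,u\circ\Psi_p$. On $D_\sigma(p_0)$, we have $\mathcal J=|D_\sigma(p)|/|D_\sigma(p_0)|$. Thus $\mathcal U_pQ_p^*=Q_{p_0}^*$.

*Step 5. Proof of (iii).* Let $f$ be supported in $B(x_0,R/2)$, with $R>2$, and put $u=Tf$. By (A.3), the $H^1$ norm of $u$ outside $B(x_0,R-1)$ is at most $C_*e^{-\beta R}\|f\|$. Let $\theta$ be a 1-Lipschitz cutoff that equals $1$ on $B(x_0,R-1)$ and vanishes outside $B(x_0,R)$. The coefficients of the two problems coincide on its support. So $\theta u$ satisfies the variational equation of $T'f$, up to a functional on $H^1$ of norm at most $C_*e^{-\beta R}\|f\|$. Coercivity bounds $\theta u-T'f$ by the same quantity, and $(1-\theta)u$ is equally small. ∎

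## Appendix B. Exact reduction: Proof of Proposition 3.1

We project the dimer modes onto the spectral subspace and orthonormalize them, as in the theory of multiple wells [13].

*Step 1. A holomorphic reduction map.* Fix a real $p_0$ with $\|p_0\|\le1/4$, and work in $\mathcal H_{p_0}$. Put $a=\gamma/L$. For $B\in\mathcal B_\gamma$, a truncated distance function used as weight gives
$$|\langle BVe_m,Ve_n\rangle|\le C\|B\|_{(\gamma)}e^{-\gamma|c_{2n}-c_{2m}|}.$$
By Assumption 2.1(iv), it follows that $\|V^*BV\|_a\le C\|B\|_{(\gamma)}$.

The operator $T_0=Q^*(1+\Pi)^{-1}Q=Q^*Q-\frac12VV^*$ has spectrum $\{0,\frac12,1\}$. Its eigenprojections have finite spatial range, and the one for $\frac12$ is $VV^*$. For $T=T_0+B$ with $\|B\|_{(\gamma)}\le c$, define
$$P=\frac1{2\pi i}\oint_{|z-1/2|=1/4}(z-T)^{-1}dz,\qquad\Gamma=V^*PV,\qquad\Gamma_1=V^*TPV,$$
$$\Theta(T)=\Gamma^{1/2}\Gamma_1^{-1}\Gamma^{1/2}-1.$$
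By Neumann series, $P\in\mathcal B_\gamma$ and $\Gamma,\Gamma_1,\Theta\in\mathcal A_a$ are bounded holomorphic functions of $B$.

The identity $P^2=P$ implies that the linear term of $P$ in $B$ vanishes when compressed by $V$. Thus $\Gamma=1+\mathcal O(\|B\|_{(\gamma)}^2)$. Since $V^*T_0=\frac12V^*$, we also have $\Gamma_1=\frac12\Gamma+V^*BV+\mathcal O(\|B\|_{(\gamma)}^2)$. Hence
$$\Theta(T_0+B)=1-4V^*BV+\mathcal O(\|B\|_{(\gamma)}^2).\tag{B.1}$$
By Cauchy's estimate, the derivative of the remainder is $\mathcal O(\|B\|_{(\gamma)})$.

*Step 2. Proof of (ii) and (iii).* Let $\widetilde T_{\rm net}(p)$ be $T_{\rm net}(p)$ formed with $Q_{p_0}$. A Neumann series in $\mathcal B_{2\gamma}$ gives, for complex $\|p\|<1/2$,
$$\widetilde T_{\rm net}(p)=T_0-\kappa\,Q^*(1+\Pi)^{-1}K(p)(1+\Pi)^{-1}Q+\mathcal O(\kappa^2).\tag{B.2}$$
By Cauchy's estimate, this expansion may be differentiated at $p_0$.

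Put $B_1(p)=\widetilde T(p)-\widetilde T_{\rm net}(p)$. By Lemma A.1, $B_1$ is holomorphic and bounded in $\mathcal B_{2\gamma}$ for $\|p-p_0\|<c\kappa^2$, and $\|B_1(p)\|\le C\Lambda^{-1/2}$ for real $p$. The three-lines theorem, applied to $z\mapsto e^{z\varphi}B_1e^{-z\varphi}$, gives
$$\|B_1(p)\|_{(\gamma)}\le\|B_1(p)\|^{1/2}\|B_1(p)\|_{(2\gamma)}^{1/2}\le C\Lambda^{-1/4}\qquad\text{for real }p.$$
Lemma 5.1 and (2.2) now give
$$\|B_1(p_0)\|_{(\gamma)}+\|DB_1(p_0)\|_{\ell^\infty\to\mathcal B_\gamma}\le C\kappa^{-2}\Lambda^{-1/8}\le C\kappa^2.\tag{B.3}$$
In particular, $\|T(p_0)-T_0\|_{(\gamma)}\le C\kappa$, so Step 1 applies.

Define $H(p)=\Theta(\widetilde T(p))$. For real $p$, the matrices $H(p)$ and $\Gamma(p)$ do not depend on the base point $p_0$, because $\mathcal U_pV_p=V_{p_0}$. Combine (B.1), (B.2) and (B.3), and use $(1+\Pi)^{-1}\Phi=\Phi/2$. At $p_0$, we obtain
$$H(p)=1+\kappa\,\Phi^\top K(p)\Phi+\mathcal O(\kappa^2),$$
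together with the same estimate for the first derivative. By (3.2), this is (3.4).

On the complex ball $\|p-p_0\|\le\kappa^4$, Cauchy's estimate gives $\|\widetilde T(p)-T(p_0)\|_{(\gamma)}\le C\kappa^2$. This proves the bounds in (iii). The matrix $E$ is real symmetric for real $p$, hence symmetric for complex $p$.

*Step 3. Proof of (i).* For $T=T(p_0)$, the operator $P$ is the spectral projection of $\mathcal L_\delta$ for $(\delta\Lambda/3,3\delta\Lambda)$. Since $\|P-VV^*\|<1$, the operator
$$\mathcal W=PV\Gamma^{-1/2}$$
is a real isometry onto $\operatorname{Ran}P$. We have $V^*\mathcal W=\Gamma^{1/2}$ and $\mathcal W^*T\mathcal W=\Gamma^{-1/2}\Gamma_1\Gamma^{-1/2}$. Inverting the latter identity gives $\mathcal W^*\mathcal L_\delta\mathcal W=\delta\Lambda H(p_0)$, which also completes (ii). The localization of $w_n$ follows from the bounds on $P$ in $\mathcal B_\gamma$ and on $\Gamma^{-1/2}$ in $\mathcal A_a$.

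*Step 4. Proof of (iv).* We may assume that $R$ is large. By Assumption 2.1(iv) and (3.1), the two openings coincide in $B(c_{2n},R-C)$. On the contour, write
$$(z-T)^{-1}-(z-T')^{-1}=(z-T')^{-1}(T-T')(z-T)^{-1}.$$
Apply this to a function supported in $B(c_{2n},R/4)$. The right-hand resolvent is bounded in $\mathcal B_\gamma$, so its output is exponentially small outside $B(c_{2n},R/3)$. Inside that ball, Lemma A.1(iii) applies. Hence the entries of $\Gamma-\Gamma'$ and $\Gamma_1-\Gamma_1'$ with both indices within $cR$ of $n$ are at most $C_*e^{-\beta R}$.

For any matrix $B$ and any $N\ge1$, the definition of $|\cdot|_n$ gives
$$|B|_n\le Ce^{aN/2}\max_{|l-n|,\,|m-n|\le N}|B(l,m)|+Ce^{-aN/2}\|B\|_a.$$
Taking $N$ to be a small multiple of $R$, we get $|\Gamma-\Gamma'|_n+|\Gamma_1-\Gamma_1'|_n\le C_*e^{-\beta R}$.

The matrix $H$ is a convergent power series in the small matrices $\Gamma-1$ and $2\Gamma_1-1$. By (3.3) and telescoping, $|H-H'|_n$ obeys the same bound. So does $|J(p)-J(p')|_n$, and hence $|E-E'|_n$. ∎
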